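\documentclass{amsart}
\usepackage{amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{problem}{Problem}
\renewcommand\theproblem{\Alph{problem}}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Global Subgroups of Symmetric and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C30, 20B35, 05E10}
\keywords{Global subgroups, invariant vectors, groups of odd order, solvable groups, wreath products}

\begin{abstract}
A subgroup of a finite group is global if it fixes a non-zero vector in every irreducible complex representation.
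For all large $n$, we find every pair $(H,V)$, with $H$ a subgroup of odd order and $V$ an irreducible representation of $S_n$ or $A_n$, such that $H$ fixes no non-zero vector of $V$.
Only two representations of $A_n$ ever occur, and this classifies the global subgroups of odd order.
We also prove that every irreducible representation of $H\leq S_n$ occurs in $V_\lambda$ whenever the first row and column of $\lambda$ have length at most $\varepsilon n$.
This holds for all solvable groups, all primitive groups other than $A_n$ and $S_n$, and all subgroups of iterated wreath products of at most exponential order.
\end{abstract}

\maketitle

\section{Introduction}

We begin with two problems on the restriction of representations to subgroups.
Sections~\ref{sec:cyclic} and~\ref{sec:sylow} review the families of subgroups for which they have been studied.
Our results are stated in Section~\ref{sec:results}, and Section~\ref{sec:open} describes what remains open.

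\subsection{Invariant Vectors for Subgroups}
All representations are complex.
Let $V_\lambda$ be the irreducible representation of $S_n$ indexed by $\lambda\vdash n$, with character $\chi_\lambda$ and dimension $f^\lambda$.
On restriction to $A_n$, it is irreducible and isomorphic to $V_{\lambda'}$ if $\lambda\neq\lambda'$, and it splits as $V_\lambda^+\oplus V_\lambda^-$ if $\lambda=\lambda'$.

Amrutha, Prasad and Velmurugan~\cite{APV} call a subgroup $H$ of a finite group $G$ \emph{global} if $V^H\neq0$ for every irreducible representation $V$ of $G$.
Their Problem~G asks for the maximal global subgroups, and they single out the symmetric and alternating groups.
Their questions about invariant vectors and eigenvalues of a single element are the cyclic cases of the following.

\begin{problem}\label{problem:A}
Find the pairs $(H,V)$, with $H$ a subgroup and $V$ an irreducible representation of $S_n$ or $A_n$, for which $V^H=0$.
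\end{problem}

\begin{problem}\label{problem:B}
Find the pairs $(H,\lambda)$ for which every irreducible representation of $H$ occurs in $V_\lambda$.
\end{problem}

\subsection{Cyclic Subgroups and Centralizers}\label{sec:cyclic}
Swanson~\cite{Swanson} solved both problems for the group generated by an $n$-cycle.
For arbitrary cyclic groups, Problem~\ref{problem:A} was solved in~\cite{APV0,APV}, and Problem~\ref{problem:B} by Staroletov~\cite{Staroletov}; see also Velmurugan~\cite{Velmurugan}.
Heide and Zalesski~\cite{HZ} proved that $A_n$ has a global centralizer for $n>4$, and large families of these were found in~\cite{APV}.
Sundaram~\cite{Sundaram} classified the global centralizers of $S_n$.
For $n\neq4,8$, they are those of permutations having at least two cycles, of distinct odd lengths.

\subsection{Sylow Subgroups}\label{sec:sylow}
Giannelli and Law~\cite{GL18} solved Problem~\ref{problem:A} for the Sylow $p$-subgroups of $S_n$, $p$ odd.
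They went on to study the other irreducible characters of these subgroups~\cite{GL21,GL25}.
Law and Okitani~\cite{LO} proved that a Sylow $2$-subgroup has an invariant vector in almost every $V_\lambda$; see~\cite{Vanzi} for recent work on this case.

Each of these results concerns one explicit family of subgroups.
For general subgroups of large minimal degree, Kempe, Pyber and Shalev~\cite{KPS} give estimates that control Plancherel-typical $\lambda$.
They do not apply to groups containing $3$-cycles, or to individual partitions.

\subsection{Main Results}\label{sec:results}
Our first theorem solves Problem~\ref{problem:A} for all subgroups of odd order at once, in large degree.
Such subgroups lie in $A_n$, so the statement for $A_n$ also settles the problem for $S_n$.
A permutation group is \emph{$2$-homogeneous} if it is transitive on unordered pairs.

\begin{maintheorem}\label{theorem:A}
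There is an integer $n_0$ with the following property.
Let $n\geq n_0$, let $H\leq A_n$ have odd order, and let $V$ be an irreducible representation of $A_n$.
Then $V^H=0$ precisely in the following cases:
\begin{enumerate}[1.]
\item $V=V_{(n-1,1)}$ and $H$ is transitive;
\item $V=V_{(n-2,2)}$, and $H$ is $2$-homogeneous, or fixes a point and is $2$-homogeneous on the other $n-1$ points.
\end{enumerate}
\end{maintheorem}

A $2$-homogeneous group of odd order is primitive and solvable, so its degree is a prime power $q$.
Since $\binom q2$ divides its order, $q\equiv3\pmod4$.

\begin{corollary}\label{cor:global}
For $n\geq n_0$, a subgroup of odd order is global in $S_n$, or in $A_n$, if and only if it is intransitive and is not $2$-homogeneous on an orbit of size $n-1$.
In particular, if $n\geq n_0$ is even and $n-1$ is not a prime power congruent to $3$ modulo $4$, then every subgroup of odd order is global.
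\end{corollary}

A centralizer in $S_n$ can be global only if it lies in $A_n$, and it is then abelian of odd order.
So, for large $n$, Theorem~\ref{theorem:A} contains the main theorem of~\cite{GL18}, Sundaram's classification, and the existence of global centralizers in $A_n$.

Some lower bound on $n$ is needed.
Among partitions with at most two rows, the group $C_7\rtimes C_3\leq S_7$ has invariant vectors only for $(7)$ and $(4,3)$.
The group $C_3\wr C_3\leq S_9$ has them only for $(9)$, $(7,2)$ and $(6,3)$.
Hence their product has none in $V_{(8,8)}$.

Our second theorem concerns Problem~\ref{problem:B} and has no parity assumption.
By a \emph{tower} we mean an iterated wreath product $L_1\wr\dotsb\wr L_h$ of primitive groups, in its imprimitive action.
Every permutation group lies in a direct product of towers, one for each orbit.

\begin{definition}
Let $\gamma\geq1$.
A permutation group is \emph{$\gamma$-bounded} if it lies in a direct product of towers $W$, acting on disjoint sets, each satisfying $|W|\leq\gamma^{\deg W}$.
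\end{definition}

Suppose that no $L_i$ is an alternating or symmetric group of degree greater than $k$, and put $\gamma=\max(k,16)$.
Then $|L_i|\leq\gamma^{\deg L_i-1}$ by~\cite{PS}, and therefore $|W|\leq\gamma^{\deg W-1}$.
So solvable groups are $16$-bounded, as are all primitive groups not containing the alternating group.
Groups with no section $A_{k+1}$ are $\max(k,16)$-bounded.

\begin{maintheorem}\label{theorem:B}
For every $\gamma$ there is $\varepsilon>0$ with the following property.
If $H\leq S_n$ is $\gamma$-bounded and $\lambda\vdash n$ satisfies $\lambda_1,\lambda_1'\leq\varepsilon n$, then every irreducible representation of $H$ occurs in $V_\lambda$.
\end{maintheorem}

By the Hardy--Ramanujan formula, the partitions excluded here form a proportion at most $e^{-c\sqrt n}$ of all partitions of a large $n$, for some $c=c(\gamma)>0$.
Thus every solvable subgroup, for instance, has an invariant vector in almost every $V_\lambda$, and the exceptional set can be chosen independently of the subgroup.

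Neither hypothesis can be dropped.
If the conclusion holds for some $\lambda$ with $r$ rows, then $|H|\leq(f^\lambda)^2\leq r^{2n}$.
So for a family of towers, a uniform $\varepsilon$ exists if and only if their orders grow at most exponentially.
Also, the solvable group $S_4^{n/4}\cap A_n$ has no invariant vector in $V_\lambda$ if $\lambda_1,\lambda_1'>n/4$, by Pieri's rule.

Both proofs break the symmetry between blocks by giving the blocks different labels.
Giannelli and Law use this idea for a cyclic group permuting $p$ blocks.
We take the labels from multiplicity spaces, and use the colouring theorems of Gluck~\cite{Gluck} and of Duyan, Halasi and Mar\'oti~\cite{DHM} to handle the whole action on the blocks in one step.
This avoids an induction through the levels of a tower, and no base cases have to be computed.
Theorem~\ref{theorem:A} relies on the Feit--Thompson theorem, and Theorem~\ref{theorem:B} on consequences of the classification of finite simple groups.

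\subsection{Maximal Global Subgroups}\label{sec:open}
We do not compute $n_0$ or $\varepsilon$, and we do not solve Problem~G of~\cite{APV} for subgroups of even order.
In Section~\ref{sec:large} we observe that the largest global subgroups of $S_n$ have order $n^{n/2}e^{O(n)}$, so they are far from being $\gamma$-bounded.
For solvable groups, the natural next question is the following.

\begin{problem}
Is there a constant $c$ such that a solvable subgroup of $A_n$ is global as soon as it has invariant vectors in all $V_\lambda$ with at most $c$ boxes outside the first row and column?
\end{problem}

\section{Preliminaries}

\subsection{Products of Schur Functions}
We use the notation of~\cite{Macdonald}.
If $F$ is Schur-positive, we write $\lambda\in F$ to mean that $s_\lambda$ occurs in $F$.
Let $\bar\lambda$ be $\lambda$ with its first row removed.
The \emph{width} and \emph{depth} of $\lambda$ are
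\[
w(\lambda)=\max(\lambda_1,\lambda_1'),\qquad d(\lambda)=|\lambda|-w(\lambda).
\]
Note that $w(\lambda)\geq\sqrt{|\lambda|}$.
The first three facts below are standard consequences of the Littlewood--Richardson rule.

\begin{enumerate}[(S1)]
\item If $\alpha\subset\lambda$, then $\lambda\in s_\alpha s_\beta$, where the columns of $\beta$ have the same lengths as those of $\lambda/\alpha$.
For this $\beta$, the part $\beta_1$ is the number of non-empty columns of $\lambda/\alpha$; it equals $\lambda_1$ if $\alpha\subset\bar\lambda$.
Conversely, $\lambda\in s_\alpha s_\beta$ implies $\alpha,\beta\subset\lambda$ and
\[
d(\alpha)+d(\beta)\leq d(\lambda)\leq d(\alpha)+|\beta|.
\]
\item If $\lambda\in s_\alpha s_\beta$ and $\tilde\lambda\in s_{\tilde\alpha}s_{\tilde\beta}$, then $\lambda+\tilde\lambda\in s_{\alpha+\tilde\alpha}s_{\beta+\tilde\beta}$.
In particular $\alpha+\beta\in s_\alpha s_\beta$ and, by conjugation, $\alpha\cup\beta\in s_\alpha s_\beta$.
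\item If $\lambda_1=\sum_i\alpha^i_1$ and $\bar\lambda\in\prod_i s_{\bar\alpha^i}$, then $\lambda\in\prod_i s_{\alpha^i}$.
\item If $d(\lambda)\geq3$ and $7\leq a\leq w(\lambda)$, then $\lambda$ contains a partition of $a$ of depth $3$.
Indeed, we may assume $a\leq\lambda_1$ and take $(a-3,\pi)$, where $\pi\vdash3$ and $\pi\subset\bar\lambda$.
\item Suppose that $\lambda\in\prod_i s_{\alpha^i}$, with some $|\alpha^i|\geq2$.
Then every irreducible $A_n$-constituent of $V_\lambda$ contains an $\prod_i A_{|\alpha^i|}$-submodule $\bigotimes_i X_i$, where $X_i$ is an irreducible constituent of $V_{\alpha^i}$.
This holds for one constituent, and conjugation by a transposition in one factor gives it for the other.
\end{enumerate}

A partition of positive depth contains $(2,1)$.
Removing $(2,1)$ repeatedly by (S1) gives
\begin{equation}\label{eq:dimension}
f^\lambda\geq2^{d(\lambda)/3}.
\end{equation}
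If $\lambda=(n-j,\nu)$ with $\nu\vdash j$, expansion of the Jacobi--Trudi determinant along its first row gives
\begin{equation}\label{eq:JT}
s_\lambda=\sum_{i=0}^j(-1)^ih_{n-j+i}\,s_{\nu/(1^i)}.
\end{equation}
The representation corresponding to $s_{\nu/(1^i)}$ has dimension at most $f^\nu$.

\subsection{Characters and Permutation Groups}
Let $\supp g$ be the number of points moved by $g$.
We use the following published results.

\begin{enumerate}[(F1)]
\item (Roichman~\cite{Roichman}.) There are constants $c_0>0$ and $q_0<1$ such that, for $n>4$, $\lambda\vdash n$ and $g\in S_n$,
\[
|\chi_\lambda(g)|\leq f^\lambda\max(q_0,w(\lambda)/n)^{c_0\supp g}.
\]
\item Groups of odd order are solvable~\cite{FT}.
So a primitive group of odd order and degree $m>1$ is affine over a field of odd order, and each non-identity element fixes at most $m/3$ points.
Its order is at most $m^{5/2}$, by~\cite[Theorem~3.5]{MW}.
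\item (Gluck~\cite{Gluck}.) For a permutation group of odd order, some colouring of the points with two colours is preserved only by the identity.
\item (Duyan, Halasi and Mar\'oti~\cite{DHM}.) For a transitive group $T$ of degree $m$, some colouring of the points with at most $48|T|^{1/m}$ colours is preserved only by the identity.
\item Let $L$ be primitive of degree $m>24$, not containing $A_m$.
Then $|L|<4^m$~\cite{PS}, and each non-identity element moves at least $2(\sqrt m-1)$ points~\cite{LS}.
Moreover~\cite{Maroti}, either $|L|\leq m^{1+\log_2m}$, or $A_t^r\leq L\leq S_t\wr S_r$ in the product action on $r$-tuples of $j$-subsets, with $m=\binom tj^r$.
\end{enumerate}

We also need a consequence of Frobenius' formula for the characters of $V_\lambda^\pm$ (see~\cite[Section~2.2]{APV}).
Their values differ from $\chi_\lambda/2$ by at most half the square root of the product of the diagonal hook lengths of $\lambda$, hence by at most $n^{\sqrt n}$.

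\subsection{Cells and Colourings}\label{sec:cells}
Fix an integer $b_0\geq2$ and a group $H\leq S_n$.
In each orbit of size at least $b_0$, choose a maximal chain of blocks, starting from a point.
Take the first block in the chain that has at least $b_0$ points, together with its translates.
Gather the shorter orbits into unions whose sizes lie in $[b_0,2b_0)$.
This leaves an invariant set $\Delta$ of fewer than $b_0$ points.

We call these blocks and unions, and $\Delta$ if it is non-empty, the \emph{cells}.
They are permuted by $H$.
Let $K_B$ be the group induced on a cell $B$ by its stabilizer.
If $|B|\geq2b_0$, then
\begin{equation}\label{eq:cell}
K_B\leq K_0\wr L,\quad\text{where $K_0\leq S_b$, $b<b_0$, and $L$ is primitive of degree $|B|/b$.}
\end{equation}
Both $K_0$ and $L$ are sections of $H$.

Put $G=S_n$ and $G_B=\Sym(B)$ for all cells.
If $|H|$ is odd, we may instead put $G=A_n$ and $G_B=\Alt(B)$.
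To \emph{mark} a cell $B$, decompose every irreducible representation $X$ of $G_B$ into irreducible $K_B$-submodules, and give each summand a colour.
Let $X^j$ be the sum of the summands of colour $j$.
There is an idempotent $e_B^j\in\mathbb C[G_B]$ that acts on each $X$ as the projection onto $X^j$, and it commutes with $K_B$.
We may therefore mark one cell in each $H$-orbit and transport the markings, so that $he_B^jh^{-1}=e_{hB}^j$ for all $h\in H$.

\begin{lemma}\label{lemma:colour}
Let $c$ be a colouring of the cells, with stabilizer $H_c$, and let $V$ be a representation of $G$.
Put $V[c]=\prod_Be_B^{c(B)}V$.
Then $V$ contains $\Ind_{H_c}^HV[c]$ as an $H$-module.
If $\bigotimes_BX_B$ is a $\prod_BG_B$-submodule of $V$, then $V[c]$ contains $\bigotimes_BX_B^{c(B)}$.
\end{lemma}

\begin{proof}
The idempotents $\prod_Be_B^{c(B)}$ for distinct colourings are orthogonal.
So the subspaces $V[c]$ are independent, and $H$ permutes them as it permutes the colourings.
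The last assertion follows from the definition of $e_B^j$.
\end{proof}

\section{Groups of Odd Order}

Let $K\leq A_n$.
We say that $\lambda\vdash n$ is \emph{good} for $K$ if $\dim X^K\geq2$ for every irreducible $A_n$-constituent $X$ of $V_\lambda$.
This property is unchanged by conjugating $\lambda$.
We call $K$ \emph{full} if all partitions of $n$ of depth at least $3$ are good for it.

\subsection{Bounded Depth}

\begin{lemma}\label{lemma:bounded}
Fix $j\geq3$.
For all large $n$, every partition of $n$ of depth $j$ is good for every subgroup $H\leq S_n$ of odd order.
\end{lemma}

\begin{proof}
Let $M_i$ be the number of orbits of $H$ on $i$-tuples of points.
It is the average of $x(h)^i$, where $x(h)$ is the number of fixed points of $h\in H$.

We first show that $M_3\to\infty$ with $n$, uniformly in $H$.
There are at most $M_3$ orbits on points.
Let $\{v\}=B_0\subset\dotsb\subset B_k$ be a maximal chain of blocks in an orbit.
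Pairs $(v,v_i)$ with $v_i\in B_i\setminus B_{i-1}$ lie in distinct orbits, so $k\leq M_3$.
The stabilizer of $B_i$ acts primitively on the $m_i$ translates of $B_{i-1}$ inside $B_i$.
By (F2), it has at least $m_i^3/m_i^{5/2}$ orbits on triples of these, so $m_i\leq M_3^2$.
Hence $n\leq M_3^{2M_3+1}$.
It follows that $M_j\to\infty$ as well.

No element of $H$ interchanges two points, so $H$ preserves a tournament.
Call a $j$-set \emph{ordered} if it spans a transitive subtournament.
An element that preserves an ordered set fixes it pointwise.
Any $2^j$ vertices of a tournament contain an ordered $j$-set, so any $x\geq2^j$ vertices contain at least $\binom xj/\binom{2^j}j$ of them.
By the orbit-counting lemma, $H$ has at least $cM_j-c'$ orbits on ordered $j$-sets, where $c,c'>0$ depend only on $j$.

We may assume that $\lambda=(n-j,\nu)$, which is not self-conjugate for large $n$.
Take dimensions of $H$-invariants in~\eqref{eq:JT}.
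Each orbit of ordered $j$-sets contributes $f^\nu$ to the term $i=0$.
Every other term is at most $f^\nu M_{j-1}$ in absolute value, and $M_{j-1}\leq M_j^{1-1/j}$ by H\"older's inequality.
Thus
\[
\dim V_\lambda^H\geq f^\nu\bigl(cM_j-c'-jM_j^{1-1/j}\bigr),
\]
which tends to infinity.
\end{proof}

\subsection{Large Cells}

\begin{lemma}\label{lemma:primitive}
For all large $n$, every primitive group $L\leq S_n$ of odd order is full.
\end{lemma}

\begin{proof}
Let $\lambda=(n-j,\nu)$ have depth $j\geq3$.
Lemma~\ref{lemma:bounded} covers $j=3,4$.

Suppose that $5\leq j\leq n^{1/7}$.
Let $g\in L$ have $x$ fixed points, and put $y=\max(x,\sqrt n)$.
The non-trivial cycles of $g$ have length at least $3$.
So the number of $g$-invariant sets of size $j-i$ that contain exactly $u$ moved points is at most
\[
\binom x{j-i-u}n^{u/3}\leq\frac{y^j}{j!}\Bigl(\frac jy\Bigr)^i\Bigl(\frac{jn^{1/3}}y\Bigr)^u.
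\]
Both ratios in parentheses are $O(n^{-1/42})$.
By~\eqref{eq:JT}, uniformly in $g$ and $\lambda$,
\[
\chi_\lambda(g)=f^\nu\left(\binom xj+o\Bigl(\frac{y^j}{j!}\Bigr)\right).
\]
If $x\geq\sqrt n$, then $j^2=o(x)$, so $\chi_\lambda(g)=(1+o(1))f^\nu x^j/j!$ is positive.
This applies in particular to $g=1$.
If $x<\sqrt n$, then $\chi_\lambda(g)\geq-o(n^{-j/2})f^\lambda$.
Since $|L|\leq n^{5/2}\leq n^{j/2}$, we obtain
\[
\dim V_\lambda^L\geq(1-o(1))f^\lambda/|L|\geq2.
\]

Now suppose that $j>n^{1/7}$.
For $1\neq g\in L$, (F1) and (F2) give $|\chi_\lambda(g)|\leq f^\lambda\exp(-\frac23c_0n^{1/7})$.
If $\lambda=\lambda'$, then $j\geq(n-1)/2$, so the correction $n^{\sqrt n}$ for the characters of $V_\lambda^\pm$ is exponentially smaller than $f^\lambda$, by~\eqref{eq:dimension}.
In both cases, the character $\psi$ of an irreducible $A_n$-constituent $X$ satisfies $\sum_{g\neq1}|\psi(g)|=o(\psi(1))$, the sum being over $L$.
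Hence $\dim X^L\geq\psi(1)/(2n^{5/2})$, which is at least $2$ by~\eqref{eq:dimension}.
\end{proof}

\begin{lemma}\label{lemma:wreath}
Fix an odd integer $b$.
For all large $m$, if $L\leq A_m$ is full, then so is $A_b\wr L\leq A_{bm}$.
\end{lemma}

\begin{proof}
We may assume that $b\geq3$.
Put $F=h_b+e_b$, the characteristic of $\Ind_{A_b}^{S_b}1$.

We claim that $\beta\in F^t$ for every $\beta\vdash bt$ with $bt\geq b^6$.
Conjugating $\beta$ if necessary, assume that $\beta_1\geq b^3$.
As long as $|\bar\beta|\geq b^2$, the partition $\bar\beta$ contains $(b)$ or $(1^b)$, and (S1) removes it without changing $\beta_1$.
We end with a partition of $bt'$ having at most $b^2\leq t'$ rows.
This dominates $(b^{t'})$, and so occurs in $h_b^{t'}$.
The claim follows.

Let $\lambda\vdash bm$ have depth at least $3$, with $\lambda_1\geq\lambda_1'$.
For large $m$, it contains $\alpha=(7b-3,\pi)$ for some $\pi\vdash3$.
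Put $\kappa=(4,\pi)\vdash7$, which has depth $3$.
Let $U$ be a vector space of large dimension, with highest weight vector $x_1$.
The subspace $x_1^{b-1}U$ of $\Sym^bU$ is stable under the Borel subgroup.
Applying the Schur functor of $\kappa$ to it gives a highest weight vector of weight $\kappa+(7b-7)=\alpha$.
So $\alpha\in s_\kappa[h_b]$.
By (S1) and the claim,
\[
\lambda\in s_\kappa[F]\,F^{m-7}=(s_\kappa p_1^{m-7})[F].
\]
Hence $\lambda\in s_\nu[F]$ for some $\nu\vdash m$ containing $\kappa$, and $d(\nu)\geq3$.

This says that the $S_m$-module of $A_b^m$-invariants in $V_\lambda$ contains $V_\nu$.
A transposition of two blocks is an odd permutation, because $b$ is odd, so it interchanges $V_\lambda^+$ and $V_\lambda^-$ when $\lambda=\lambda'$.
Therefore the $A_b^m$-invariants of each $A_{bm}$-constituent of $V_\lambda$ contain an $A_m$-constituent of $V_\nu$.
Since $\nu$ is good for $L$, the lemma follows.
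\end{proof}

\subsection{The General Case}
Let $H\leq A_n$ have odd order, and form its cells for some $b_0\geq20$.

\begin{lemma}\label{lemma:assembly}
Let $\mathcal S$ be a non-empty set of cells other than $\Delta$, and let $R$ be the union of the remaining cells.
For each $B\in\mathcal S$, let $\alpha_B\vdash|B|$ have depth at least $3$ and be good for $K_B$.
Suppose that
\begin{equation}\label{eq:goal}
\lambda\in h_{|R|}\prod_{B\in\mathcal S}s_{\alpha_B}\quad\text{or}\quad\lambda\in e_{|R|}\prod_{B\in\mathcal S}s_{\alpha_B}.
\end{equation}
Then $V^H\neq0$ for every irreducible $A_n$-constituent $V$ of $V_\lambda$.
\end{lemma}

\begin{proof}
Mark each cell $B$ as follows.
The trivial representation of $\Alt(B)$ has colour $0$.
In any other irreducible representation $X$, one trivial $K_B$-summand, if there is one, has colour $1$, and all other summands have colour $2$.
If $\dim X^{K_B}\geq2$, then both $X^1$ and $X^2$ contain non-zero $K_B$-invariants.

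Apply (F3) to the group induced on $\mathcal S$ by its stabilizer in $H$, using colours $1$ and $2$.
Give the other cells colour $0$.
For this colouring $c$, the group $H_c$ fixes each cell in $\mathcal S$.
As it has odd order, $H_c\leq\Alt(R)\times\prod_{B\in\mathcal S}K_B$.

By (S5), $V$ contains $1_{\Alt(R)}\otimes\bigotimes_{B\in\mathcal S}X_B$, where $X_B$ is a constituent of $V_{\alpha_B}$, necessarily non-trivial.
Choose a non-zero $K_B$-invariant vector in each $X_B^{c(B)}$.
Their tensor product lies in $V[c]$ and is fixed by $H_c$.
Now apply Lemma~\ref{lemma:colour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
Let $V$ be a constituent of $V_\lambda$.
First suppose that $d(\lambda)\leq2$.
Let $t$ and $o$ be the numbers of orbits of $H$ on points and on unordered pairs.
Since no element of $H$ interchanges two points, $\Lambda^2\mathbb C^n$ has $o$ independent invariants.
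The spaces of invariants in $V_{(n-1,1)}$, $V_{(n-2,2)}$ and $V_{(n-2,1,1)}$ therefore have dimensions
\[
t-1,\qquad o-t,\qquad o-t+1.
\]
If $t^*\geq1$ orbits have more than one point, then $o\geq\binom t2+t^*\geq t$.
For $n>3$, equality $o=t$ forces $t\leq2$ and $t^*=1$, and it holds exactly in the situations of Case~2 of the theorem.
If $t^*=0$, then $o=\binom n2>t$.
This gives the stated exceptions.

It remains to prove that $V^H\neq0$ when $d(\lambda)\geq3$.
By Lemma~\ref{lemma:bounded}, choose $b_0\geq20$ such that, in every degree at least $b_0$, all partitions of depth $3$, $4$ or $5$ are good for all groups of odd order.
By~\eqref{eq:cell} and Lemmas~\ref{lemma:primitive} and~\ref{lemma:wreath}, choose $P\geq2b_0$ such that $K_B$ is full whenever $|B|>P$.
Put $Q=4P^2$.
These are absolute constants, and we take $n$ large in terms of them.

By Lemma~\ref{lemma:bounded}, we may assume that $d(\lambda)\geq b_0+3$ and $\lambda_1\geq\lambda_1'$.
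Then $\lambda\in h_{|\Delta|}s_\beta$ for some $\beta$ of depth at least $3$.
By (S5), it suffices to treat $\beta$ and the group induced on the complement of $\Delta$.
So we may assume instead that $\Delta$ is empty and $d(\lambda)\geq3$.

We now construct the data in Lemma~\ref{lemma:assembly}.
To \emph{use} a cell $B$ means to choose a good $\alpha_B\vdash|B|$ of depth at least $3$ and a partition $\beta$ with $\lambda\in s_{\alpha_B}s_\beta$, and then to replace $\lambda$ by $\beta$.
At each stage, $N=|\lambda|$ is the total size of the unused cells.

\smallskip
\emph{Case 1: some cell $B^*$ has more than $Q$ points.}
We use $B^*$ last, and keep $d(\lambda)\geq3$ throughout.
If $B^*$ is the only unused cell, take $\alpha_{B^*}=\lambda$ and stop.
If $j=d(\lambda)\leq2P$, then $\lambda$ or $\lambda'$ equals
\[
(N-j,\nu)=(|B^*|-j,\nu)+(N-|B^*|).
\]
The first summand has depth $j$.
Take it or its conjugate as $\alpha_{B^*}$, and stop; (S2) gives~\eqref{eq:goal}.

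Otherwise $d(\lambda)>2P$ and there is another unused cell $B$, of size $a$, say.
Note that $w(\lambda)\geq\sqrt Q=2P$.
If $a\leq P$, then (S4) gives $\alpha_B\subset\lambda$ of depth $3$, and $d(\beta)\geq d(\lambda)-a\geq3$.
If $a>P$, two applications of (S4) and (S1) give $\kappa^1,\kappa^2\vdash7$ of depth $3$ with
\[
\lambda\in(s_{\kappa^1}p_1^{a-7})(s_{\kappa^2}p_1^{N-a-7}).
\]
So we can choose $\alpha_B\supset\kappa^1$ and $\beta\supset\kappa^2$.
Both have depth at least $3$, and $\alpha_B$ is good because $K_B$ is full.

\smallskip
\emph{Case 2: every cell has at most $Q$ points.}
Conjugating if necessary, assume that initially $\ell=\lambda_1\geq\lambda_1'$.
Then $\ell\geq\sqrt n$ is large.
We use cells in any order, in three stages, writing $a$ for the size of the next cell.

As long as $|\bar\lambda|\geq\ell+3$, the partition $\bar\lambda$ has width between $\sqrt\ell\geq Q$ and $\ell$, and so has depth at least $3$.
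By (S4), choose $\alpha_B\subset\bar\lambda$ of depth $3$.
By (S1), we can remove it and keep $\lambda_1=\ell$.
This stage ends with $3\leq|\bar\lambda|\leq\ell+2$.

Next, as long as $|\bar\lambda|\geq Q^2$, we have $\lambda_2\geq Q$ or $\lambda_1'\geq Q$.
Accordingly, take $\alpha_B=(a-3,3)$ or $\alpha_B=(4,1^{a-4})$.
At most four columns of $\lambda$ become empty in $\lambda/\alpha_B$.
So, with $\beta$ as in (S1), $\lambda_1$ decreases by at most $4$, while $|\bar\lambda|$ decreases by at least $a-4\geq16$ and at most $Q$.
There are at most $(\ell+2)/16$ such steps.
Thus $\lambda_1\geq\ell/2$ throughout, which ensures that $\alpha_B\subset\lambda$ at each step.
This stage ends with $3\leq|\bar\lambda|<Q^2$.

Finally, write $|\bar\lambda|=j_1+\dotsb+j_r$ with $j_i\in\{3,4,5\}$.
Choose $\nu^i\vdash j_i$ such that $\bar\lambda\in\prod_is_{\nu^i}$.
At least $\ell/(2Q)\geq Q^2\geq r$ cells are unused.
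Choose $r$ of them, of sizes $a_1,\dotsc,a_r$, and give them the partitions $\alpha^i=(a_i-j_i,\nu^i)$.
These have depth $j_i$, so they are good.
By (S3), $\lambda\in h_{N-\sum a_i}\prod_is_{\alpha^i}$.

\smallskip
In both cases the original partition satisfies~\eqref{eq:goal}, and Lemma~\ref{lemma:assembly} completes the proof.
\end{proof}

\section{Occurrence of All Irreducible Representations}

\subsection{Young Subgroups}
We first prove Theorem~\ref{theorem:B} for Young subgroups with bounded orbits.

\begin{lemma}\label{lemma:young}
For every $b$ there is $\varepsilon_b>0$ with the following property.
If $\lambda\vdash n$ and $w(\lambda)\leq\varepsilon_bn$, then $\lambda\in\prod_is_{\mu^i}$ for every list of non-empty partitions $\mu^i$, of sizes at most $b$ and of total size $n$.
\end{lemma}

\begin{proof}
Since $w(\lambda)\geq\sqrt n$, we may assume that $n$ is large.
Put $N=2b$.

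\emph{Step 1: choice of a rectangle.}
Let $1\leq|\mu|\leq b$.
The irreducible representation $W$ of $SU(N)$ with highest weight $\mu$ has central kernel.
Its dual occurs in a tensor power of $W$, because its determinant is trivial.
So every irreducible representation that is trivial on the centre occurs in a positive tensor power of $W$.
This applies to the trivial representation, and to the one with highest weight $(2N-2,2N-4,\dotsc,0)$.
Hence some power of $s_\mu$ contains a partition $(u+2N-2,\dotsc,u+2,u)$ with $u\geq1$.
By (S2), all multiples of this partition also occur in powers of $s_\mu$.

There are finitely many $\mu$.
Taking suitable multiples, we obtain one integer $x$ and, for each $\mu$, a partition $\sigma=\sigma(\mu)$ with $N$ parts such that
\[
\sigma\in s_\mu^{xN/(2|\mu|)},\qquad\sigma_i+\sigma_{N+1-i}=x,\qquad\sigma_i-\sigma_{i+1}\geq4b\quad(1\leq i\leq N).
\]
The middle condition implies that $(x^N)\in s_\sigma^2$.
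Let $\rho$ be the rectangle $((x+2b)^N)$.

\emph{Step 2: shapes close to the rectangle.}
Define a \emph{bundle} to be a list consisting of $xN/|\mu|$ copies of a single $\mu$, together with some extra partitions of sizes $a_j\leq b$, where $\sum_ja_j=4b^2+g$ and $1\leq g\leq2b$.
Its total size is $|\rho|+g$.
We claim that every $\delta\supset\rho$ of size $|\rho|+g$ occurs in the product of the Schur functions of the bundle.

Put $\eta=\delta-(x^N)$.
Then $2b\leq\eta_i\leq4b$ for $i\leq N$, and $\tau=(\eta_{N+1},\eta_{N+2},\dotsc)$ has size at most $2b$.
So $\eta$ is a partition, and $\delta\in s_\sigma s_{\sigma+\eta}$ by (S2).
The gaps in $\sigma$ give
\[
s_{(\sigma+\eta)/\sigma}=h_{\eta_1}\dotsm h_{\eta_N}s_\tau.
\]
This is the characteristic of a representation of $S_T$, $T=4b^2+g$, induced from a Young subgroup whose orbit sizes $c_i$ are at most $4b$.

The matrix $(a_jc_i/T)$ has entries in $[0,1]$, with row sums $a_j$ and column sums $c_i$.
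By the integrality of flows, there is a $0$--$1$ matrix with the same row and column sums.
So this Young subgroup meets a conjugate of $\prod_jS_{a_j}$ trivially.
By Mackey's formula, our representation contains the regular representation of $\prod_jS_{a_j}$.
Hence $\sigma+\eta$ occurs in the product of $s_\sigma$ with the Schur functions of the extra partitions.
Since $\sigma\in s_\mu^{xN/(2|\mu|)}$, the claim follows.

\emph{Step 3: division into bundles.}
While the partitions remaining in our list have total size above a constant $C=C(b)$, we can extract a bundle with $g\leq b$.
To do so, take enough copies of a frequently occurring $\mu$, and add extra partitions until their total size exceeds $4b^2$.
At most $C$ partitions are left over.
For large $n$ we can add them to distinct bundles.
The list is now divided into $r$ bundles, of sizes $|\rho|+g_1,\dotsc,|\rho|+g_r$, and $r\leq n/(|\rho|+1)$.

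Tile the quadrant by translates of $\rho$.
All but at most $(N+x+2b)w(\lambda)$ boxes of $\lambda$ lie in tiles contained in $\lambda$.
If $\varepsilon_b$ is small enough, there are at least $n/(|\rho|+1)\geq r$ such tiles.
Their union is a partition, which by (S2) occurs in the corresponding power of $s_\rho$.
Therefore
\[
\lambda\in s_\rho^r\,p_1^{n-r|\rho|}=\prod_{i=1}^r(s_\rho\,p_1^{g_i}).
\]
So $\lambda\in\prod_is_{\delta^i}$ for some $\delta^i\supset\rho$ of sizes $|\rho|+g_i$.
Apply Step~2 to each $\delta^i$.
\end{proof}

\subsection{Large Cells}

\begin{lemma}\label{lemma:sum}
Fix $0<q<1$.
For primitive groups $L\leq S_m$ not containing $A_m$, the sum $\sum_{1\neq g\in L}q^{\supp g}$ tends to zero uniformly as $m\to\infty$.
\end{lemma}

\begin{proof}
By (F5), the sum is at most $|L|q^{2(\sqrt m-1)}$, which suffices when $\log|L|=o(\sqrt m)$.
This covers the groups of order at most $m^{1+\log_2m}$.
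It also covers the product actions with $j\leq t/2$ and $rj\geq3$, for which $t=O(m^{1/3})$ and $r\leq\log_2m$.

There remain the subgroups of $S_t$ acting on pairs, and of $S_t\wr S_2$ acting on $t^2$ points.
An element of $S_t$ or $S_t\times S_t$ that moves $s$ of the underlying symbols moves at least $s(t-2)/2$ points, and there are at most $(2t)^s$ such elements.
The other $t!^2$ elements of $S_t\wr S_2$ fix at most $t$ points each.
The sum is therefore at most
\[
\sum_{s\geq2}\bigl(2tq^{(t-2)/2}\bigr)^s+t!^2q^{t^2-t},
\]
which tends to zero.
\end{proof}

\begin{lemma}\label{lemma:core}
Given $b$ and $\Gamma\geq1$, there is $\eta>0$ such that the following holds for all large $m$.
Let $L\leq S_m$ be primitive, not containing $A_m$, and let $\alpha\vdash bm$ satisfy $w(\alpha)\leq\eta bm$.
Then every irreducible representation of $S_b\wr L$ occurs at least $\Gamma^m$ times in $V_\alpha$.
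\end{lemma}

\begin{proof}
By the hook length formula, we can choose a square partition $\tau$, of size $t\geq9$, with $f^\tau\geq(8\Gamma)^t$.
It has depth at least $t/2$.
Put $\eta=\varepsilon_{tb}$, and let $p(b)$ be the number of partitions of $b$.

Fix $\mu^1,\dotsc,\mu^m\vdash b$.
Let $\Sigma=\prod_jS_{m_j}$ be the stabilizer of this tuple in $S_m$; it has at most $p(b)$ factors.
The space
\[
M=\operatorname{Hom}_{S_b^m}\Bigl(\bigotimes_iV_{\mu^i},V_\alpha\Bigr)
\]
is a $\Sigma$-module.
By Clifford theory, the irreducible representations of $S_b\wr L$ lying over this tuple correspond to the irreducible representations $\varphi$ of $L\cap\Sigma$.
The multiplicity to be estimated is that of $\varphi$ in $M$.

Divide each class of equal partitions $\mu^i$ into groups of $t$.
Fewer than $tp(b)$ indices are left over in all.
For each group, with common partition $\mu$, choose a constituent of $s_\tau[s_\mu]$.
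Apply Lemma~\ref{lemma:young} to these constituents and the leftover $\mu^i$.
It shows that $M$ contains $\bigotimes V_\tau$ on restriction to the product of the symmetric groups of these groups of indices.

Choose an irreducible constituent $\bigotimes_jV_{\nu^j}$ of $M$ that contains this tensor product, and let $\psi$ be its character.
Then $\psi(1)\geq(8\Gamma)^{m-tp(b)}$.
If $m_j\geq t$, then (S1) gives $d(\nu^j)\geq\lfloor m_j/t\rfloor t/2\geq m_j/4$.
By (F1), there is an absolute constant $q<1$ such that
\[
|\psi(g)|\leq\psi(1)\,q^{\supp g-tp(b)}\qquad(g\in\Sigma).
\]
By Lemma~\ref{lemma:sum}, the sum of $|\psi(g)|$ over the non-identity elements of $L\cap\Sigma$ is at most $\psi(1)/2$ for large $m$.
So $\varphi$ has multiplicity at least
\[
\frac{\psi(1)}{2|L|}\geq\frac{(8\Gamma)^{m-tp(b)}}{2\cdot4^m}\geq\Gamma^m.\qedhere
\]
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem~\ref{theorem:B}]
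Enlarging $H$, we may assume that it is a direct product of towers $W$ with $|W|\leq\gamma^{\deg W}$.
Choose $b_0\geq2$ such that $\sqrt{b!}\geq48\gamma^{2b}$ for all $b\geq b_0$.
Form the cells using the natural chains of blocks of the towers.
A tower with cells $B$ contains $K_B^{\deg W/|B|}$, so $|K_B|\leq\gamma^{|B|}$; the same bound holds for unions of short orbits.

Put $D_B=\lfloor48\gamma^{|B|}\rfloor$ for $B\neq\Delta$, and $D_\Delta=1$.
The group induced by $H$ on an orbit of $m$ cells of size $|B|$ has order at most $\gamma^{m|B|}$.
By (F4), there is a colouring $c$ of the cells, with $c(B)\in\{1,\dotsc,D_B\}$, such that $H_c$ fixes every cell.
Thus $H_c\leq\prod_BK_B$.

Next we choose a threshold $P\geq2b_0$ for the size of a cell.
In~\eqref{eq:cell}, write $m=|B|/b$.
Then $|L|\leq\gamma^{b_0m}$, so $L$ does not contain $A_m$ if $m$ is large.
Apply Lemma~\ref{lemma:core} to each $b<b_0$, with $\Gamma=48\gamma^{b_0}$.
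We obtain $\eta\in(0,1)$ and $P$, depending only on $\gamma$, with the following property.
If $|B|>P$ and $\alpha\vdash|B|$ has $w(\alpha)\leq\eta|B|$, then every irreducible representation of $K_B$ occurs at least $D_B$ times in $V_\alpha$.
Choose an integer $t\geq2/\eta$, increase $P$ so that $P\geq2t^2/\eta$, and put $\varepsilon=\varepsilon_P$.
Call a cell \emph{large} if it has more than $P$ points, and \emph{small} otherwise.

Mark a large cell so that each $V_\alpha^j$ contains every irreducible representation of $K_B$, for all $j\leq D_B$ and all $\alpha$ with $w(\alpha)\leq\eta|B|$.

Now let $B\neq\Delta$ be a small cell of size $b$, and let $\theta$ be an irreducible representation of $K_B$.
Then $\Ind_{K_B}^{S_b}\theta$ has dimension at least $b!/\gamma^b$, while each $f^\alpha\leq\sqrt{b!}$.
So $\theta$ occurs at least $\sqrt{b!}/\gamma^b\geq D_B$ times in $\bigoplus_{\alpha\vdash b}V_\alpha$.
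We can therefore mark $B$ so that, for every $\theta$ and every $j\leq D_B$, some $V_\alpha^j$ contains $\theta$.
The same holds for $\Delta$, which needs only one colour.

Let $\bigotimes_B\theta_B$ be any irreducible representation of $\prod_BK_B$.
For each small cell, choose $\alpha_B$ such that $\theta_B$ occurs in $V_{\alpha_B}^{c(B)}$.
For each large cell, take $\lfloor|B|/t^2\rfloor$ copies of the square $(t^t)$, and fewer than $t^2$ copies of $(1)$, of total size $|B|$.
All these partitions have size at most $P$, so Lemma~\ref{lemma:young} applies to them.
Collecting the factors that belong to each large cell, we get $\lambda\in\prod_Bs_{\alpha_B}$, where for large $B$,
\[
w(\alpha_B)\leq|B|/t+t^2\leq\eta|B|.
\]
Thus $\theta_B$ occurs in $V_{\alpha_B}^{c(B)}$ for every cell $B$.

By Lemma~\ref{lemma:colour}, $V_\lambda[c]$ contains every irreducible representation of $\prod_BK_B$, and hence of $H_c$.
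By Frobenius reciprocity, the submodule $\Ind_{H_c}^HV_\lambda[c]$ of $V_\lambda$ contains every irreducible representation of $H$.
\end{proof}

\section{Large Global Subgroups}\label{sec:large}

We end with the order estimate mentioned in Section~\ref{sec:open}.

\begin{proposition}
The largest order of a global subgroup of $S_n$ lies between $\lfloor n/2\rfloor!$ and $\sqrt{n!}$.
\end{proposition}

\begin{proof}
A global subgroup has index at least $\sum_\lambda f^\lambda\geq\sqrt{n!}$, which gives the upper bound.

For the lower bound, we may assume that $n=2m$, since adding a fixed point preserves globality.
Let $S_m$ act diagonally on two copies of $\{1,\dotsc,m\}$.
The permutation representation of $S_n$ on its cosets has characteristic
\[
h_m[p_1^2]=\sum_ah_a[h_2]\,h_{m-a}[e_2].
\]
This contains every partition $(u,v)=(u-v)+(v,v)$ of $2m$, because $(u-v)\in h_{m-v}[h_2]$ and $(v,v)\in h_v[e_2]$.
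The subgroup lies in $A_n$, so the conjugates of these partitions also occur.

Every partition of even size is a sum of partitions of even size with at most two columns, as one sees by pairing off its odd columns.
Finally, $h_m[p_1^2]$ is the character of $\Sym^m(U\otimes U)$, and a product of highest weight vectors in the polynomial ring $\Sym(U\otimes U)$ is again a highest weight vector.
So every partition of $2m$ occurs.
\end{proof}

\end{document}
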